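# Intersection complexes of unitary Baily–Borel compactifications

Claude

*Autonomous unpublished manuscript*

## A computation one stratum at a time

**Contents.** 0. Introduction. 1. Shimura varieties and their boundary. 2. Coefficient systems and their direct images. 3. Weighted extensions. 4. Weighted complexes on the Baily–Borel compactification.

## 0. Introduction

On a compactified modular curve, the intersection complex of a local system is its ordinary direct image, and the stalk at a cusp is the space of invariants of a unipotent group. The contribution of the cusps to the $L$-function is therefore easy to read off. For a general Shimura variety the Baily–Borel compactification is singular, and finding the trace of Frobenius on the stalks is a problem in its own right.

Brylinski and Labesse [BL] solved it for Hilbert modular varieties. The volume [LR] contains the solution for Picard surfaces, by Kottwitz and Rapoport, and for groups of rank one, by Rapoport. Over $\mathbb C$, Goresky, Harder and MacPherson [GHM] described the intersection complex in any rank by truncating with respect to split tori. The link with Frobenius weights goes back to Looijenga and Rapoport [LoR].

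Morel [M1] solved the problem for all the groups $\mathbf{GU}(p,q)$ over $\mathbb Q$. Her main result, Theorem 5.2.2, gives the class in the Grothendieck group of the restriction of a weighted complex, in particular of the intersection complex, to any boundary stratum. She expands a weight truncation as an alternating sum over chains of strata, and evaluates each term by iterating a generalization of Pink's theorem [P2]. The later treatments known to us ([M2], [M3], [LS], [T]) follow or build on this method.

We give a shorter proof, based on two observations. Let $i_r:M_r\to M^*$, for $0\le r\le q$, be the strata, and let $W$ be a weighted complex. First,
$$[i_r^*W]-[i_r^!W]=\sum_{s<r}i_r^*Ri_{s*}[i_s^!W],$$
and the two terms on the left have no weight in common. So the right side determines both. Second, **only the term $s=r-1$ can be nonzero**. By Pink's theorem, the other terms involve the cohomology of an arithmetic subgroup of $\mathrm{SL}_k(E)$, with $k\ge2$ and $E$ imaginary quadratic, and such a group has Euler characteristic zero. This leaves a one-term recursion. Its solution is one block of terms in Morel's formula, and all her other terms vanish.

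The proof needs no sum over chains of strata. It uses Pink's theorem only in its original form, for cohomology sheaves, and not the extension to coefficients $R\Gamma(\Gamma,-)$ of [M1, 2.2]. The trace formula follows without the Lefschetz argument on Borel–Serre compactifications of [M1, 5.3.2]. The one additional input is Harder's Gauss–Bonnet theorem [H]. No result proved in [M1] is assumed.

The ingredients have clear precedents. The weight conditions on $W$ are Morel's, as are Propositions 3.2.1 and 3.3.1, whose proofs we include in condensed form. Separating a difference by weights is the device behind the recursion of Kazhdan and Lusztig [KL]; see [M4] for the connection between their polynomials and weight truncation. The vanishing of Euler characteristics is the familiar reason why only cuspidal Levi subgroups appear in [A], [GKM] and [M3]. Our contribution is to use this vanishing before the boundary computation, where it removes most of the work. The shortcut is specific to the setting of [M1]: it does not cover Siegel varieties or nontrivial Hecke correspondences.

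Part 1 describes the boundary. Part 2 recalls Pink's results and proves the second observation. Part 3, which is independent of the first two, contains the recursion. Part 4 proves the theorem and deduces the trace formula.

## 1. Shimura varieties and their boundary

### 1.1. Parabolic subgroups and levels

Let $E$ be an imaginary quadratic field, let $p\ge q\ge1$, and put $n=p+q$. Give $E^n$ the hermitian form that is the orthogonal sum of the hyperbolic planes $\langle e_i,e_{n+1-i}\rangle$, for $i\le q$, and of a space with orthonormal basis $e_{q+1},\dots,e_p$. Let $G=\mathbf{GU}(p,q)$ be its similitude group over $\mathbb Q$, with multiplier $c$. Write $[r]=\{1,\dots,r\}$.

For $r\in[q]$, let $P_r$ be the stabilizer of $\langle e_1,\dots,e_r\rangle$. For $S=\{s_1<\dots<s_k=r\}\subset[q]$, put $P_S=\bigcap_{s\in S}P_s$. Let $N_S$ be its unipotent radical and $\mathfrak n_S=\operatorname{Lie}N_S$. With $s_0=0$, the block diagonal Levi subgroup is
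$$L_S=A_S\times G'_r,\qquad A_S\simeq\prod_iR_{E/\mathbb Q}\mathrm{GL}_{s_i-s_{i-1}},$$
$$G'_r=\{\operatorname{diag}(c(D)1_r,\,D,\,1_r):D\in\mathbf{GU}(p-r,q-r)\}.$$
When $r=q=p$, read $G'_r=\{\operatorname{diag}(c1_q,1_q)\}\simeq\mathbb G_m$.

Put $G_r=G'_r$ for $r<q$, and let $G_q$ be the centre of $G'_q$. In all cases $(G'_r/G_r)(\mathbb R)$ is compact. Set
$$Q_r=G_rN_{\{r\}},\qquad \Delta_S=L_S(\mathbb Q)\,G_r(\mathbb A_f)\,N_S(\mathbb A_f),\qquad w_r(z)=\operatorname{diag}(z^21_r,\,z1_{n-2r},\,1_r).$$
We allow $S=\emptyset=[0]$, with $r=0$, $G_0=L_\emptyset=P_\emptyset=G$ and $A_\emptyset=N_\emptyset=1$.

Fix a neat compact open subgroup $K\subset G(\mathbb A_f)$. Neatness is inherited by conjugates, subgroups and images under algebraic homomorphisms [P1, 0.6]. For $g\in G(\mathbb A_f)$, let $\bar H_{g,S}$ be the image of $gKg^{-1}\cap\Delta_S$ in $L_S(\mathbb A_f)$. Its image in $(G'_r/G_r)(\mathbb Q)$ is finite and neat, hence trivial. Thus
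$$\bar H_{g,S}\subset A_S(\mathbb Q)\times G_r(\mathbb A_f).$$
Call its two projections $\Gamma^\circ_{g,S}$ and $K_{g,S}$, and put $\Gamma_{g,S}=\bar H_{g,S}\cap A_S(\mathbb Q)$. Then $\Gamma_{g,S}\subset\Gamma^\circ_{g,S}$ are neat arithmetic subgroups of $A_S$, and $K_{g,S}=\bar H_{g,S}/\Gamma_{g,S}$ is a neat level for $G_r$. Finally, put
$$D_S=\Delta_S\backslash G(\mathbb A_f)/K.$$

**Remark 1.1.1.** In [M1] the role of $\Delta_S$ is played by $P_S(\mathbb Q)Q_r(\mathbb A_f)$. Since $N_S(\mathbb Q)$ is dense in $N_S(\mathbb A_f)$, we have for every $g$
$$\Delta_S=P_S(\mathbb Q)Q_r(\mathbb A_f)\cdot\big(N_S(\mathbb A_f)\cap gKg^{-1}\big).$$
So both groups give the same $D_S$ and the same $\bar H_{g,S}$. In particular, $K_{g,S}$ and $\Gamma_{g,S}$ are the groups of [M1, 5.2].

### 1.2. Stratification of the boundary

We recall the description of the boundary from [P1, 6.3, 7.6, 12.3] and [P2, 3.7]. As in [M1], the centres of Pink's boundary groups are allowed to be enlarged [P1, 4.11].

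Let $M_0=M^K(G,X)$ be the Shimura variety over the reflex field $F$, and let $j:M_0\to M^*$ be its Baily–Borel compactification. Then $M^*=M_0\sqcup\dots\sqcup M_q$, each union $M_0\cup\dots\cup M_r$ is open, and $M_r$ is smooth of dimension
$$d_r=(p-r)(q-r).$$
Write $i_r$ for the inclusion of $M_r$.

To $P_r$ is attached a Shimura datum $(G_r,X_r)$ with weight cocharacter $w_r$. For $r<q$ it is the datum of $\mathbf{GU}(p-r,q-r)$, so everything said about $G$ applies to it. The set $X_q$ has one point if $p>q$ and two if $p=q$.

For $r=\max S$, put $M_{g,S}=M^{K_{g,S}}(G_r,X_r)$. The formula $[x,y]\mapsto[x,yg]$ on complex points defines a finite $F$-morphism
$$\bar f_{g,S}:M_{g,S}^*\longrightarrow M^*,$$
which sends the $k$-th stratum into $M_{r+k}$. Its restriction $f_{g,S}:M_{g,S}\to M_r$ is finite étale. For $S=\{r\}$ these maps identify
$$M_r=\coprod_{g\in D_{\{r\}}}M_{g,\{r\}}.$$

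Here is the effect of changing $g$. An element $b$ of $\Delta_{\{r\}}=P_r(\mathbb Q)Q_r(\mathbb A_f)$ can be written $b=\gamma y\nu$, with $y\in G_r(\mathbb A_f)$, $\nu\in N_{\{r\}}(\mathbb A_f)$, and $\gamma\in L_{\{r\}}(\mathbb Q)$ centralizing $G_r$ and acting trivially on $X_r$. Conjugation by $y^{-1}$ embeds $K_{bg,S}$ in $K_{g,\{r\}}$, and $f_{bg,S}$ is the corresponding Hecke map to $M_{g,\{r\}}$.

If moreover $b\in P_S(\mathbb Q)Q_r(\mathbb A_f)$, then $b$ conjugates $\bar H_{g,S}$ onto $\bar H_{bg,S}$, and translation by $y$ is an isomorphism $M_{bg,S}\simeq M_{g,S}$ over $M_r$. The sums over $D_S$ below are therefore independent of the choice of representatives.

### 1.3. Combinatorics of consecutive strata

The next lemma is the only combinatorial fact we need. It is the one-step case of the description of chains of strata in [M3, 1.1].

**Lemma 1.3.1.** *Let $0\le s<q$, and let $\Delta'\subset G_s(\mathbb A_f)$ be the group $\Delta_{\{1\}}$ formed for $G_s$. Let $g$ run through representatives of $D_{[s]}$ and, for each $g$, let $h$ run through representatives of $\Delta'\backslash G_s(\mathbb A_f)/K_{g,[s]}$.*

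*(i) The products $hg$ form a system of representatives of $D_{[s+1]}$.*

*(ii) The piece indexed by $h$ of the first boundary stratum of $M^*_{g,[s]}$ is the Shimura variety $M_{hg,[s+1]}$. On it, $\bar f_{g,[s]}$ equals $f_{hg,[s+1]}$.*

*Proof.* We have $\Delta_{[s]}=\big(A_{[s]}(\mathbb Q)\times G_s(\mathbb A_f)\big)N_{[s]}(\mathbb A_f)$. Let $\pi$ be its projection onto $G_s(\mathbb A_f)$. The block decomposition shows that $\Delta_{[s+1]}=\pi^{-1}(\Delta')$. The fibre of $D_{[s+1]}\to D_{[s]}$ over $g$ is therefore
$$\Delta_{[s+1]}\backslash\Delta_{[s]}/(\Delta_{[s]}\cap gKg^{-1})=\Delta'\backslash G_s(\mathbb A_f)/K_{g,[s]},$$
which proves (i). For the same reason,
$$\pi\big(\Delta_{[s+1]}\cap hgK(hg)^{-1}\big)=\Delta'\cap hK_{g,[s]}h^{-1}.$$
Project both sides to $G_{s+1}(\mathbb A_f)$. The left side gives $K_{hg,[s+1]}$, and the right side gives the level of the piece indexed by $h$. The map from this piece to $M^*$ is $[x,y]\mapsto[x,yh]\mapsto[x,yhg]$. ∎

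## 2. Coefficient systems and their direct images

### 2.1. Notation

Fix a prime $\ell$. For a reductive $\mathbb Q$-group $H$, let $\mathrm{Rep}_H$ be the category of finite-dimensional algebraic representations of $H_{\mathbb Q_\ell}$, and $R(H)$ its Grothendieck ring. Adelic points act through their component at $\ell$.

For $U\in\mathrm{Rep}_H$, put $\lambda(U)=\sum_k(-1)^k[\Lambda^kU]$, so that $\lambda(U\oplus U')=\lambda(U)\lambda(U')$. For $V\in D^b(\mathrm{Rep}_G)$, the Chevalley–Eilenberg complex gives
$$[R\Gamma(\mathfrak n_S,V)]=[V]\cdot\lambda(\mathfrak n_S^*)\quad\text{in }R(L_S).\tag{1}$$

A continuous $\ell$-adic representation $U$ of a neat level $K'$ defines a lisse sheaf $\mathcal F^{K'}U$, by means of the Shimura tower, which is Galois with group $K'$ [P2, 1.10, 3.4]. The functor $\mathcal F^{K'}$ is exact. Direct image under a Hecke map corresponds to induction.

### 2.2. Pink's theorems and reduction modulo a prime

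**Theorem 2.2.1** (Pink [P2, 5.3.1, 5.6.2]).

*(i) For $V\in\mathrm{Rep}_G$, the restriction of $R^kj_*\mathcal F^KV$ to $M_{g,\{r\}}$ is isomorphic to*
$$\bigoplus_{a+b=k}\mathcal F^{K_{g,\{r\}}}H^a\big(\Gamma_{g,\{r\}},H^b(\mathfrak n_{\{r\}},V)\big).$$

*(ii) Let $K'$ be a neat level for $G_r$. Outside a finite set of primes, if $w_r$ acts on $U\in\mathrm{Rep}_{G_r}$ with weight $k$, then the reduction of $\mathcal F^{K'}U$ is pure of weight $-k$.*

Up to isomorphism, only finitely many Shimura varieties concern us: the $M_{g,S}$ and their boundary pieces. Call a prime $\wp\nmid\ell$ of $F$ *good* if the following hold.

- These varieties, their stratified compactifications, their covers of $\ell$-power level and the morphisms of 1.2 extend over $\mathcal O_{F,\wp}$, with the properties stated above.
- Both parts of Theorem 2.2.1 hold for them on the special fibre.

All but finitely many primes are good. The first condition comes from spreading out and the moduli interpretation [K, §5]. For the specialization of Theorem 2.2.1(i), uniformly in $V$, see Wildeshaus [W]. These properties are also the standing input of [M1]; see Definition 3.5.3 and §5.2 there.

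The models of the strata are normal. So isomorphisms of their finite covers, or of lisse sheaves, extend from the generic fibre, and Lemma 1.3.1 holds modulo $\wp$. **From now on we work on the special fibre at a good prime.**

Write $K_0(Y)$ for the Grothendieck group of the category $D^b_m(Y,\mathbb Q_\ell)$ of mixed complexes. The lisse sheaves below are mixed, because after a finite change of level they come from algebraic representations.

### 2.3. A vanishing lemma

We use two classical facts about a torsion-free arithmetic subgroup $\Gamma$ of a connected semisimple $\mathbb Q$-group $H$.

- The trivial module $\mathbb Z$ has a finite resolution by free $\mathbb Z[\Gamma]$-modules of finite rank [BS, 11.1]. The alternating sum of the ranks is the Euler characteristic $\chi(\Gamma)$.
- If a maximal compact subgroup of $H(\mathbb R)$ has rank less than the absolute rank of $H$, then $\chi(\Gamma)=0$ ([H]; see also [S, §3]).

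**Lemma 2.3.1.** *Let $r=\max S$ and $g\in G(\mathbb A_f)$.*

*(i) If $S=[r]$, then $\Gamma^\circ_{g,S}=\Gamma_{g,S}=1$.*

*(ii) If $S\ne[r]$, then $[R\Gamma(\Gamma_{g,S},U)]=0$ as a virtual representation of $K_{g,S}$, for every $U\in D^b(\mathrm{Rep}_{L_S})$.*

*Proof.* Drop the indices $g,S$, and let $k_i=s_i-s_{i-1}$. The determinant of each block of an element of $\Gamma^\circ$ is a unit of $\mathcal O_E$. It is thus a root of unity, and equals $1$ by neatness. So $\Gamma^\circ$ is an arithmetic subgroup of $\prod_iR_{E/\mathbb Q}\mathrm{SL}_{k_i}$. This proves (i).

This group has absolute rank $2\sum(k_i-1)$, while its maximal compact subgroup has rank $\sum(k_i-1)$. In case (ii) some $k_i\ge2$, so $\chi(\Gamma^\circ)=0$.

We may assume that $U$ is a single representation. Choose a finite free resolution $C_\bullet\to\mathbb Z$ over $\mathbb Z[\Gamma^\circ]$, with $C_a$ of rank $n_a$, and let $\bar H$ act on it through $\Gamma^\circ$. The complex $\operatorname{Hom}_\Gamma(C_\bullet,U)$ computes $H^*(\Gamma,U)$ together with its action of $\bar H/\Gamma=K_{g,S}$. Its term of degree $a$ is the sum of $n_a$ copies of one finite-dimensional continuous representation, namely $\operatorname{Hom}_\Gamma(\mathbb Z[\Gamma^\circ],U)$. Since $\sum(-1)^an_a=0$, its class is zero. ∎

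### 2.4. From one stratum to the next

For $0\le r\le q$, define a homomorphism
$$\Phi_r:R(G_r)\to K_0(M_r),\qquad \Phi_r(U)=\sum_{g\in D_{[r]}}\big[f_{g,[r]*}\,\mathcal F^{K_{g,[r]}}U\big].$$
Thus $\Phi_0(V)=[\mathcal F^KV]$. We also apply $\Phi_r$ to elements of $R(L_{[r]})$, by restricting them to $G_r$.

For $r\ge1$, let $\mathfrak u_r$ be the Lie algebra of the unipotent radical of $P_r\cap G_{r-1}$. Then $\mathfrak n_{[r]}=\mathfrak n_{[r-1]}\oplus\mathfrak u_r$ as representations of $L_{[r]}$.

**Proposition 2.4.1.** *For $0\le s<r\le q$ and $U\in R(G_s)$,*
$$i_r^*Ri_{s*}\Phi_s(U)=\begin{cases}\Phi_r\big(U\cdot\lambda(\mathfrak u_r^*)\big)&\text{if }r=s+1,\\0&\text{if }r>s+1.\end{cases}$$

*Proof.* Fix $g\in D_{[s]}$. Let $j'$ and $i'$ be the inclusions in $M^*_{g,[s]}$ of the open stratum and of the $(r-s)$-th stratum. The latter is the preimage of $M_r$ under the finite map $\bar f_{g,[s]}$. Let $f'$ be its map to $M_r$. Since $i_s\circ f_{g,[s]}=\bar f_{g,[s]}\circ j'$, proper base change gives
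$$i_r^*Ri_{s*}f_{g,[s]*}\,\mathcal F^{K_{g,[s]}}U=f'_*\,i'^*Rj'_*\,\mathcal F^{K_{g,[s]}}U.$$
Apply Theorem 2.2.1(i) and Lemma 2.3.1 to the group $G_s$ and the set $\{r-s\}$.

If $r-s\ge2$, the class of $i'^*Rj'_*\mathcal F^{K_{g,[s]}}U$ is zero. If $r-s=1$, the arithmetic groups are trivial, so by (1) the class on each piece of the stratum is the one attached to $U\cdot\lambda(\mathfrak u_r^*)$. Now sum over $g$ and use Lemma 1.3.1. ∎

## 3. Weighted extensions

In this part $Y$ is any separated scheme of finite type over a finite field of characteristic different from $\ell$. It is partitioned into locally closed subschemes $i_r:Y_r\to Y$, for $0\le r\le q$, such that each $Y_0\cup\dots\cup Y_r$ is open. Put $j=i_0$.

### 3.1. Weights in the Grothendieck group

The group $K_0(Y)$ is free on the simple mixed perverse sheaves, and these are pure [BBD, 5.3.4]. So it is graded by weight. For $a\in\mathbb Z\cup\{\pm\infty\}$, write $x=x_{\le a}+x_{>a}$ for the corresponding decomposition.

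Following Morel, let ${}^wD^{\le a}$ consist of the mixed complexes whose perverse cohomology sheaves all have weights $\le a$, and define ${}^wD^{>a}$ likewise. These conditions can be read on simple constituents [BBD, 5.3.1]. Hence they define triangulated subcategories, whose objects have classes in $K_0(Y)_{\le a}$ and $K_0(Y)_{>a}$ respectively.

**Definition 3.1.1.** Let $\underline a=(a_1,\dots,a_q)\in(\mathbb Z\cup\{\pm\infty\})^q$. An *$\underline a$-weighted extension* of $\mathcal L\in D^b_m(Y_0)$ is a complex $W\in D^b_m(Y)$, with an isomorphism $j^*W\simeq\mathcal L$, such that
$$i_r^*W\in{}^wD^{\le a_r}\quad\text{and}\quad i_r^!W\in{}^wD^{>a_r}\qquad(1\le r\le q).$$

**Lemma 3.1.2.** *For such a complex $W$ and $r\ge1$, put $x_r=\sum_{s<r}i_r^*Ri_{s*}[i_s^!W]$. Then*
$$[i_r^*W]=(x_r)_{\le a_r},\qquad[i_r^!W]=-(x_r)_{>a_r}.$$

*Proof.* Let $i$ be the inclusion of $Y-Y_0$. The triangle $i_*i^!W\to W\to Rj_*j^*W$ and induction on the number of strata give $[W]=\sum_sRi_{s*}[i_s^!W]$. Apply $i_r^*$. The terms with $s>r$ vanish, because the closure of $Y_s$ does not meet $Y_r$. Thus $x_r=[i_r^*W]-[i_r^!W]$, and it remains to separate the weights. ∎

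### 3.2. The intermediate extension

**Proposition 3.2.1** (Morel). *Let $\mathcal P$ be a perverse sheaf on $Y_0$, pure of weight $a$. Then $j_{!*}\mathcal P$ is an $\underline a$-weighted extension whenever all $a_r\in\{a-1,a\}$.*

*Proof.* By Gabber's theorem, $j_{!*}\mathcal P$ is pure of weight $a$ [BBD, 5.4.3]. So ${}^pH^k(i_r^*j_{!*}\mathcal P)$ has weights $\le a+k$ [BBD, 5.1.14, 5.4.1]. For $r\ge1$, it vanishes unless $k\le-1$ [BBD, 1.4.24, 4.2.4]. Hence $i_r^*j_{!*}\mathcal P\in{}^wD^{\le a-1}$. Dually, $i_r^!j_{!*}\mathcal P\in{}^wD^{>a}$. ∎

### 3.3. Existence and uniqueness

The computation in Part 4 applies to any weighted extension and does not use this section. We include it to show that weighted complexes are well defined.

**Proposition 3.3.1** (Morel). *Every $\mathcal L\in D^b_m(Y_0)$ has an $\underline a$-weighted extension, unique up to unique isomorphism.*

*Proof.* On any scheme, put $\mathcal A={}^wD^{\le a}$ and $\mathcal B={}^wD^{>a}$. We claim that $\operatorname{Ext}^k(A,B)=0$ for $A\in\mathcal A$, $B\in\mathcal B$ and all $k$. We may assume that $A$ and $B$ are perverse. Over the algebraic closure, $\operatorname{Ext}^k$ is zero for $k<0$ and has weights $>k$ for $k\ge0$ [BBD, 5.1.15(i)]. It therefore has no Frobenius invariants or coinvariants, and the claim follows from [BBD, (5.1.2.5)].

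Let $\mathcal A*\mathcal B$ be the class of complexes $C$ that fit in a triangle $C_{\le a}\to C\to C_{>a}$ with ends in $\mathcal A$ and $\mathcal B$. The operation $*$ is associative [BBD, 1.3.10]. By the claim, the triangles defining $\mathcal B*\mathcal A$ split, so $\mathcal B*\mathcal A\subset\mathcal A*\mathcal B$. Hence $\mathcal A*\mathcal B$ is stable under extensions. It contains all shifts of simple mixed perverse sheaves, and so it contains every mixed complex.

Now add one stratum at a time. Let $u$ and $i$ be the inclusions of $Y_0\cup\dots\cup Y_{r-1}$ and of $Y_r$ in their union. Given $W$ on the former, put $C=i^*Ru_*W$ and form a triangle
$$W'\to Ru_*W\to i_*C_{>a_r}.$$
Then $u^*W'=W$, $i^*W'\simeq C_{\le a_r}$ and $i^!W'\simeq C_{>a_r}[-1]$, as required.

If $W''$ is another solution, then $R\operatorname{Hom}(i^*W',i^!W'')=0$ by the claim. So restriction $\operatorname{Hom}(W',W'')\to\operatorname{Hom}(W,W)$ is bijective. This gives uniqueness. ∎

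## 4. Weighted complexes on the Baily–Borel compactification

### 4.1. Weighted complexes

Let $V\in D^b(\mathrm{Rep}_G)$, and suppose that $w_0$ acts on all $H^k(V)$ with the same weight $m$. Let $t=(t_1,\dots,t_q)\in(\mathbb Z\cup\{\pm\infty\})^q$.

**Definition 4.1.1.** The complex $W^{\ge t}(V)$ is the weighted extension of $\mathcal F^KV$ to $M^*$ for
$$a_r=d_r-t_r-m.$$

This is the complex of [M1, Definition 5.1.3]. That complex is by definition the first term of a triangle $W\to Rj_*\mathcal F^KV\to C$ with $i_r^*W\in{}^wD^{\le a_r}$ and $i_r^!C\in{}^wD^{>a_r}$ for $0\le r\le q$, where $a_0=pq-m$. Since $\mathcal F^KV\in{}^wD^{\le a_0}$, the complex $j^*C$ lies in both ${}^wD^{\le a_0}$ and ${}^wD^{>a_0}$, so it is zero. For $r\ge1$ we have $i_r^!Rj_*=0$, so $i_r^!W=i_r^!C[-1]$. Thus $W$ satisfies Definition 3.1.1.

### 4.2. Restrictions to the strata

The cocharacters $w_s$ with $s\in S$ are central in $L_S$, so their weights grade the ring $R(L_S)$. A subscript $<t_s+m$ or $\ge t_s+m$ denotes the direct summand on which the weight of $w_s$ satisfies that inequality.

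**Theorem 4.2.1.** *Let $W=W^{\ge t}(V)$ and $1\le r\le q$.*

*(i) In $K_0(M_r)$,*
$$[i_r^*W]=(-1)^{r-1}\,\Phi_r\Big(R\Gamma(\mathfrak n_{[r]},V)_{\ge t_r+m;\ <t_s+m,\ s<r}\Big).$$

*(ii)* (Morel [M1, Theorem 5.2.2]) *For $g\in G(\mathbb A_f)$, the class of the restriction of $W$ to $M_{g,\{r\}}$ is*
$$\mathcal F^{K_{g,\{r\}}}\sum_{S\subset[r-1]}(-1)^{|S|}\sum_b\Big[\operatorname{Ind}_{K_{bg,S\cup\{r\}}}^{K_{g,\{r\}}}R\Gamma\Big(\Gamma_{bg,S\cup\{r\}},\,R\Gamma(\mathfrak n_{S\cup\{r\}},V)_{\ge t_r+m;\ <t_s+m,\ s\in S}\Big)\Big],$$
*where $b$ runs through representatives of*
$$P_{S\cup\{r\}}(\mathbb Q)Q_r(\mathbb A_f)\,\backslash\,P_r(\mathbb Q)Q_r(\mathbb A_f)\,/\,\big(gKg^{-1}\cap P_r(\mathbb Q)Q_r(\mathbb A_f)\big).$$

*(iii) Suppose that $V$ is concentrated in degree $0$, and that either $t_s=s(s-n)$ for all $s$, or $t_s=s(s-n)+1$ for all $s$. Then $W$ is the intersection complex $IC^KV=\big(j_{!*}(\mathcal F^KV[pq])\big)[-pq]$, to which (i) and (ii) therefore apply.*

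*Proof.* (i) Put $B_0=[V]$. For $r\ge1$, define in $R(L_{[r]})$
$$Z_r=[R\Gamma(\mathfrak n_{[r]},V)]_{<t_s+m,\ s<r},\qquad B_r=(Z_r)_{<t_r+m}.$$
The cocharacters $w_s$ with $s<r$ centralize $G_{r-1}$, so they act trivially on $\mathfrak u_r$. Formula (1) then gives
$$Z_r=B_{r-1}\cdot\lambda(\mathfrak u_r^*).$$

We prove (i) together with the identity $[i_r^!W]=(-1)^r\Phi_r(B_r)$, which holds for $r=0$. Suppose this identity known for all $s<r$. By Proposition 2.4.1, the class $x_r$ of Lemma 3.1.2 is
$$x_r=\sum_{s<r}(-1)^s\,i_r^*Ri_{s*}\Phi_s(B_s)=(-1)^{r-1}\Phi_r(Z_r).$$

If $w_r$ acts on a representation $U$ with weight $k$, then $\Phi_r(U)$ is the class of a lisse sheaf on $M_r$ that is pure of weight $-k$. Its shift by $d_r$ is perverse of weight $d_r-k$. Moreover, $d_r-k\le a_r$ exactly when $k\ge t_r+m$. So Lemma 3.1.2 yields
$$[i_r^*W]=(-1)^{r-1}\Phi_r\big((Z_r)_{\ge t_r+m}\big),\qquad[i_r^!W]=(-1)^r\Phi_r(B_r).$$
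This completes the induction.

(ii) By Lemma 2.3.1, every term with $S\ne[r-1]$ is zero, and the arithmetic groups in the terms with $S=[r-1]$ are trivial. For this $S$, Remark 1.1.1 shows that the elements $bg$ represent exactly the classes of $D_{[r]}$ lying over $g\in D_{\{r\}}$. Induction corresponds to $f_{bg,[r]*}$. So the expression in (ii) is the restriction to $M_{g,\{r\}}$ of the right side of (i).

(iii) The perverse sheaf $\mathcal F^KV[pq]$ is pure of weight $a=pq-m$. Since $d_s-pq=s(s-n)$, the two choices of $t$ give $a_s=a$ and $a_s=a-1$. Apply Proposition 3.2.1, noting that the weight conditions are invariant under shifts. ∎

The sign in (i) can be absorbed into the truncation. Put
$$V_r^+=[R\Gamma(\mathfrak n_{[r]},V)]_{\ge t_s+m,\ s\in[r]}.$$

**Corollary 4.2.2.** *For $0\le r\le q$, we have $[i_r^*W^{\ge t}(V)]=\Phi_r(V_r^+)$.*

*Proof.* Let $1\le s<r$, and let $\mathfrak b\subset\mathfrak n_{[r]}$ be the root space corresponding to $\operatorname{Hom}_E(Ee_{s+1},Ee_s)$. It is nonzero, and it is centralized by $G_r$ and by every $w_{s'}$ with $s'\in[r]-\{s\}$. By (1), any truncation of $[R\Gamma(\mathfrak n_{[r]},V)]$ at indices other than $s$ is thus a multiple of $\lambda(\mathfrak b^*)$, which restricts to $0$ in $R(G_r)$.

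So in $R(G_r)$, replacing the condition $<t_s+m$ by $\ge t_s+m$ changes the sign. Make this replacement in Theorem 4.2.1(i) for $s=1,\dots,r-1$. ∎

### 4.3. The trace formula

Let $v$ be the residue characteristic of $\wp$. As in [M1], assume that $v$ is unramified in $E$ and that $K=G(\mathbb Z_v)K^v$. Let $\mathrm{Fr}$ be the geometric Frobenius at $\wp$, and take cohomology over an algebraic closure of the residue field.

We recall Kottwitz's theorem [K, §19]. For a neat level $K'=G_r(\mathbb Z_v)K'^v$, for $U\in R(G_r)$ and for $k\ge1$,
$$\operatorname{Tr}\big(\mathrm{Fr}^k,R\Gamma_c(M^{K'}(G_r,X_r),\mathcal F^{K'}U)\big)=\sum_{(\gamma_0;\gamma,\delta)\in C_{r,k}}c(\gamma_0;\gamma,\delta)\,O_\gamma(e_{K'})\,TO_\delta(\phi^{(r)}_k)\operatorname{Tr}(\gamma_0,U).\tag{2}$$
The notation is as follows.

- $C_{r,k}$ is the set of classes of Kottwitz triples of degree $k$ for $G_r$ with trivial invariant.
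- $c(\gamma_0;\gamma,\delta)$ is Kottwitz's volume constant.
- $O_\gamma$ and $TO_\delta$ are the orbital and twisted orbital integrals.
- $e_{K'}=1_{K'^v}/\operatorname{vol}(K'^v)$, and $\phi_k^{(r)}$ is the spherical function attached to the Hodge cocharacter.

For the two-point datum $r=q=p$, formula (2) is the reciprocity law on $\mathbb Q_{>0}\backslash\mathbb A_f^\times/K'$, with $\gamma_0>0$ and $c=\operatorname{vol}(\mathbb Q_{>0}\backslash\mathbb A_f^\times)$.

Put $\bar A_r=L_{[r]}/G_r$, and let $\bar K_{g,r}$ be the image of $gKg^{-1}\cap P_{[r]}(\mathbb A_f)$ in $\bar A_r(\mathbb A_f)$. Define the class number
$$h_r(g)=\big|\bar A_r(\mathbb Q)\backslash\bar A_r(\mathbb A_f)/\bar K_{g,r}\big|.$$

**Theorem 4.3.1.** *For $k\ge1$, the trace of $\mathrm{Fr}^k$ on $R\Gamma(M^*,W^{\ge t}(V))$ is*
$$\sum_{r=0}^q\ \sum_{(\gamma_0;\gamma,\delta)\in C_{r,k}}c(\gamma_0;\gamma,\delta)\,TO_\delta(\phi_k^{(r)})\operatorname{Tr}(\gamma_0,V_r^+)\sum_gh_r(g)\,O_\gamma(e_{K_{g,[r]}}),$$
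*where $g\in G(\mathbb A_f^v)$ runs through representatives of $P_{[r]}(\mathbb A_f)\backslash G(\mathbb A_f)/K$.*

*Proof.* By additivity over the strata and Corollary 4.2.2, the trace equals
$$\sum_{r=0}^q\ \sum_{g'\in D_{[r]}}\operatorname{Tr}\big(\mathrm{Fr}^k,R\Gamma_c(M_{g',[r]},\mathcal F^{K_{g',[r]}}V_r^+)\big).$$
Since $\Gamma^\circ_{g',[r]}=1$, the level $K_{g',[r]}$ is the image of $g'Kg'^{-1}\cap(G_rN_{[r]})(\mathbb A_f)$. The group $P_{[r]}(\mathbb A_f)$ normalizes $(G_rN_{[r]})(\mathbb A_f)$ and acts on its quotient $G_r(\mathbb A_f)$ by inner automorphisms. So the summand depends only on the double coset $P_{[r]}(\mathbb A_f)g'K$.

By the Iwasawa decomposition, this double coset has a representative $g\in G(\mathbb A_f^v)$, and then $K_{g,[r]}$ has the form required in (2). The double coset contains $h_r(g)$ classes of $D_{[r]}$. Indeed, $L_{[r]}\to\bar A_r$ is surjective on rational and adelic points, because its kernel is either a direct factor or $R_{E/\mathbb Q}\mathbb G_m$. Now apply (2). ∎

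**Remark 4.3.2.** In the notation of [GKM, 7.10], $h_r(g)=\chi(\bar A_r)/\operatorname{vol}(\bar K_{g,r})$. Also $\chi(L_S/G_r)=0$ whenever $r=\max S$ and $S\ne[r]$. The sum over $r$ can therefore be written as a sum over all $S\subset[q]$. This is the trace formula of [M1, Theorem 5.3.3.1], with two normalizations made explicit. The thresholds are shifted by the weight $m$. The linear factor and its level are both taken in $L_S/G_r$, which matters only when $r=q\le p-2$.
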